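\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Hub}{Hub}
\DeclareMathOperator{\Stars}{Stars}
\DeclareMathOperator{\med}{med}

\title{Linear-Size Temporal Spanners with Stretch Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{temporal clique} is a complete graph on $n$ vertices whose edges carry time-labels, and a path is \emph{temporal} if its labels never decrease. A \emph{temporal $\alpha$-spanner} of a temporal clique is a subgraph in which every vertex reaches every other vertex by a temporal path with at most $\alpha$ edges.

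Bil\`o et al.\ [ESA 2022] constructed temporal $(2k-1)$-spanners with $\widetilde{O}(kn^{1+1/k})$ edges, and showed that stretch $2$ may require $\Omega(n^2)$ edges. In 2026, Balig\'acs obtained $O(n)$ edges with no guarantee on the stretch, while Balig\'acs et al.\ obtained stretch $3$ with $n^{1+2/\sqrt{\ln n}}$ edges and asked whether stretch $3$ is possible with linear size.

We show that it is: every temporal clique has a temporal $3$-spanner with at most $26n$ edges. Neither the stretch nor the order of magnitude of the size can be improved. The spanner can be computed deterministically in $O(n^3)$ time, and a randomized variant finds a temporal $3$-spanner of size $O(n)$ in $O(n^2)$ expected time.

Finally, we show that temporal cliques with two distinct time-labels have temporal $2$-spanners with at most $12n$ edges. This determines the worst-case size of temporal spanners of cliques, up to constant factors, for every stretch and every bound on the number of labels.
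\end{abstract}

\section{Introduction}

In the model of Kempe, Kleinberg, and Kumar~\cite{KKK02}, a \emph{temporal graph} is a graph in which each edge $e$ is available at a single time $\lambda(e)$, and a path is \emph{temporal} if it meets its edges in non-decreasing order of time. A \emph{temporal spanner} is a subgraph that preserves reachability by temporal paths. In a static graph a spanning tree does this job. Temporal paths, however, cannot be freely concatenated, and some temporal graphs on $n$ vertices have no temporal spanner with $o(n^2)$ edges~\cite{AF16}.

Complete graphs, called \emph{temporal cliques}, behave much better. Casteigts, Peters, and Schoeters~\cite{CPS21} proved that they always have temporal spanners with $O(n\log n)$ edges. Bil\`o, D'Angelo, Gual\`a, Leucci, and Rossi~\cite{BDGLR22} then asked for spanners that also keep paths short. A \emph{temporal $\alpha$-spanner} of a clique must join every ordered pair of vertices by a temporal path with at most $\alpha$ edges, and $\alpha$ is called its \emph{stretch}. Their main theorem gives stretch $2k-1$ with $O(kn^{1+1/k}\log^{1-1/k}n)$ edges. They also proved that any stretch below $3$ may require $\Omega(n^2)$ edges, and left the right trade-off between size and stretch as their main open problem.

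Two recent papers made progress at the two ends of this trade-off. Balig\'acs~\cite{Bal26} proved that $7n$ edges suffice if the stretch is unrestricted. Balig\'acs, Bil\`o, Bla\v{z}ej, Dumas, and Zych-Pawlewicz~\cite{BBBDZ26} proved that $n^{1+2/\sqrt{\ln n}}=n\,e^{2\sqrt{\ln n}}$ edges suffice for stretch $3$. As far as we know, no constant stretch was known to be attainable even with $n\operatorname{polylog} n$ edges. This paper is about the question raised in~\cite{BBBDZ26}: \emph{can one have stretch $3$ and linear size at the same time?}

\subsection{Our results}

\subparagraph*{Temporal cliques.}
The answer is yes. In Section~\ref{sec:cliques} we prove that every temporal clique has a temporal $3$-spanner with at most $26n$ edges, and that one can be computed in $O(n^3)$ time (Theorem~\ref{thm:main}). With randomization and a larger constant in the size, the expected running time drops to $O(n^2)$, which is linear in the size of the input (Theorem~\ref{thm:fast}). Since every spanner has at least $n-1$ edges, allowing a stretch larger than $3$ can save only a constant factor. Table~\ref{tab:results} compares our bounds with the earlier ones. We do not improve the constant $7$ of~\cite{Bal26} for unrestricted stretch.

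The proof is short and self-contained. We route most pairs through one vertex, the \emph{hub}. The main observation is that if a vertex $u$ \emph{fails} as a hub for a pair $(a,b)$, then $u$ can reach every destination in three hops through $a$ or $b$. We choose the hub that fails for the fewest pairs. If this number is small, little remains to be repaired. If it is large, then every vertex fails for many pairs, so a few pairs $(a,b)$ take care of many vertices. The two effects balance, and we can serve a constant fraction of the vertices with a constant number of edges each.

\subparagraph*{Bounded lifetime.}
The \emph{lifetime} $L$ is the number of distinct time-labels. Our bound does not depend on $L$, so it also improves the bounds $O(2^Ln\log n)$ of~\cite{BDGLR22} and $O(Ln)$ of~\cite{BBBDZ26} for stretch $3$. The quadratic lower bound for stretch $2$ uses three labels, and for $L=2$ a temporal $2$-spanner of size $O(n\log n)$ is given in~\cite{BDGLR22}. In Section~\ref{sec:lifetime} we reduce this size to $12n$ (Theorem~\ref{thm:two}). This settles the last remaining combination of stretch and lifetime (Corollary~\ref{cor:all}).

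\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Lifetime & Stretch & Size & Reference\\
\hline
any & $2k-1$ & $O(kn^{1+1/k}\log^{1-1/k}n)$ & \cite{BDGLR22}\\
any & unrestricted & $7n$ & \cite{Bal26}\\
any & $3$ & $n^{1+2/\sqrt{\ln n}}$ & \cite{BBBDZ26}\\
$L$ & $3$ & $O(Ln)$ & \cite{BBBDZ26}\\
any & $3$ & $26n$ & Theorem~\ref{thm:main}\\
\hline
$2$ & $2$ & $O(n\log n)$ & \cite{BDGLR22}\\
$2$ & $2$ & $12n$ & Theorem~\ref{thm:two}\\
\hline
\end{tabular}
\caption{Upper bounds for temporal cliques on $n$ vertices.}
\label{tab:results}
\end{table}

\subsection{Related work}

Like most recent work on the problem, we argue about complete bipartite graphs, with \emph{sources} on one side and \emph{targets} on the other. The reduction is due to Angrick et al.~\cite{ABF24}, and it is noted in~\cite{BBBDZ26} that it preserves the number of hops.

The construction closest to ours is that of Balig\'acs~\cite{Bal26}. Our hubs are analogous to her simple stars augmented with one-hop cut-crossing paths. Her proof also rests on an alternative: either many sources can enter one star early, or two extended stars, one centered at a source and one at a target, cover a large subgraph. Lemma~\ref{lem:cluster} below is in the same spirit. Her recursion then relies on \emph{dismounting}~\cite{CPS21,ABF24,CCC25}, which removes a vertex by delegating its paths to another vertex and may add two hops each time. We never dismount. What replaces it is the counting argument of Section~\ref{sec:linear}, which connects a constant fraction of the larger side to the whole of the other side.

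The algorithm of~\cite{BBBDZ26} covers large sets of pairs with unions of two stars and recurses on three smaller instances; it is deterministic and takes $n^{2+o(1)}$ time. The total size of these instances exceeds that of the original one, whereas each of our rounds leaves a single smaller instance. Two further ingredients that we use already appear in~\cite{BDGLR22}: grouping sources by a greedy covering procedure, and discarding sources or targets once all their pairs are served.

Among other related results, Csik\'os et al.~\cite{CHNRV23} gave spanners with $2n-3$ edges and three hops for the special temporal cliques that arise from agents crossing on a line. Spanners that survive the loss of all edges with one time-label are studied in~\cite{BDGLR24}.

Our theorems carry over to two common variants of the model. If the edges of a clique have several labels, it is enough to keep one label per edge. If adjacent edges always have different labels, then our paths have strictly increasing labels.

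\section{Model and preliminaries}
\label{sec:model}

A temporal graph consists of an undirected graph $G=(V,E)$ and time-labels $\lambda:E\to\mathbb{N}^+$. We write $\lambda(u,v)$ for the label of the edge $(u,v)$. A walk or path is \emph{temporal} if its labels form a non-decreasing sequence, and $d_G(u,v)$ is the least number of edges in a temporal path from $u$ to $v$. A spanning subgraph $H$ is a \emph{temporal $\alpha$-spanner} if $d_H(u,v)\le\alpha\, d_G(u,v)$ for all $u,v\in V$. Its \emph{size} is $|E(H)|$. When $G$ is a clique, the condition says that $d_H(u,v)\le \alpha$ for all $u\neq v$. Only the order of the labels matters, so a graph of lifetime $L$ may be assumed to use the labels $1,\dots,L$.

A \emph{temporal biclique} $B=(S,T,\lambda)$ is a complete bipartite temporal graph with a set $S$ of sources and a set $T$ of targets. A set $F$ of edges \emph{covers} a pair $(u,w)\in S\times T$ if there are $y\in T$ and $v\in S$ such that
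\begin{equation}\label{eq:cover}
(u,y),\,(v,y),\,(v,w)\in F
\qquad\text{and}\qquad
\lambda(u,y)\le\lambda(v,y)\le\lambda(v,w).
\end{equation}
In other words, $F$ contains the temporal walk $u,y,v,w$. We allow $v=u$ and $y=w$. We say that $F$ covers a set of pairs if it covers each of them.

The \emph{reverse} of $B$ is obtained by exchanging the roles of sources and targets and reversing the order of the labels. Reading~\eqref{eq:cover} backwards shows that $F$ covers $(u,w)$ in $B$ if and only if it covers $(w,u)$ in the reverse of $B$.

We use two known facts, and include their proofs. The first is the reduction from cliques to bicliques.

\begin{lemma}[\cite{ABF24,BBBDZ26}]\label{lem:reduction}
Given a temporal clique $G$ on $n$ vertices, one can build in $O(n^2)$ time a temporal biclique $(S,T,\lambda')$ with $|S|=|T|=n$ such that any edge set $F$ covering $S\times T$ yields a temporal $3$-spanner of $G$ of size at most $|F|$.
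\end{lemma}
\begin{proof}
For each vertex $v$ create a source $v_S$ and a target $v_T$. Set $\lambda'(u_S,v_T)=\lambda(u,v)$ for $u\ne v$, and $\lambda'(v_S,v_T)=1$. Let $H$ contain the edge $(u,v)$ whenever $u\neq v$ and $(u_S,v_T)\in F$. For $u\ne w$, take the walk that covers $(u_S,w_T)$, drop its edges of the form $(v_S,v_T)$, and identify the two copies of each vertex. The result is a temporal walk in $H$ from $u$ to $w$ with at most three edges. Deleting its closed subwalks leaves a temporal path.
\end{proof}

The second fact is the standard guarantee for greedy covering.

\begin{lemma}\label{lem:greedy}
Let $X$ be a finite set, let $\ell\ge 1$ be an integer, and let $0<q\le 1$. Let $(C_e)_{e\in I}$ be a finite non-empty family of sets such that each element of $X$ lies in $C_e$ for at least $q|I|$ indices $e$. Then a greedy procedure finds $h\le\ell$ indices $e_1,\dots,e_h$ and pairwise disjoint non-empty sets $U_i\subseteq X\cap C_{e_i}$ such that $\sum_{i=1}^h|U_i|\ge(1-\exp(-q\ell))|X|$.
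\end{lemma}
\begin{proof}
Start with $R=X$. In step $i$, choose $e_i$ maximizing $|R\cap C_{e_i}|$, set $U_i=R\cap C_{e_i}$, and remove $U_i$ from $R$. Stop after $\ell$ steps, or earlier if $R=\emptyset$. The average of $|R\cap C_e|$ over $e\in I$ is at least $q|R|$, so each step removes at least a $q$ fraction of $R$. At the end, $|R|\le(1-q)^\ell|X|\le \exp(-q\ell)|X|$.
\end{proof}

\section{Spanners for temporal cliques}
\label{sec:cliques}

By Lemma~\ref{lem:reduction}, our task is to cover all pairs of a temporal biclique $B=(S,T,\lambda)$ with $O(|S|+|T|)$ edges. We first introduce our basic building block and, as a warm-up, use it to get within a logarithmic factor of this goal. We then give the linear construction, followed by its faster variant.

\subsection{A temporal \texorpdfstring{\boldmath $3$}{3}-spanner of size \texorpdfstring{\boldmath $O(n\log n)$}{O(n log n)}}

We say that a pair $(a,b)\in S\times T$ \emph{dominates} a pair $(u,w)\in S\times T$ if
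\[
\lambda(u,w)\le\lambda(a,w)\qquad\text{or}\qquad\lambda(u,b)\le\lambda(u,w).
\]
Dominated pairs are cheap to cover. Given $U\subseteq S$ and $W\subseteq T$, let $\Stars(a,b,U,W)$ consist of the following edges:
\begin{itemize}
\item the two stars $\{a\}\times W$ and $U\times\{b\}$;
\item for each $u\in U$ such that $Y_u=\{y\in W\mid\lambda(u,y)\le\lambda(a,y)\}$ is non-empty, one edge $(u,y_u)$, where $y_u\in Y_u$ minimizes $\lambda(a,y_u)$;
\item for each $w\in W$ such that $V_w=\{v\in U\mid\lambda(v,b)\le\lambda(v,w)\}$ is non-empty, one edge $(v_w,w)$, where $v_w\in V_w$ maximizes $\lambda(v_w,b)$.
\end{itemize}
We do not require $a\in U$ or $b\in W$. Here and below, ties are broken arbitrarily.

\begin{lemma}\label{lem:stars}
The set $\Stars(a,b,U,W)$ has at most $2|U|+2|W|$ edges and covers every pair of $U\times W$ that is dominated by $(a,b)$.
\end{lemma}
\begin{proof}
The size bound is immediate. Let $(u,w)\in U\times W$. If $\lambda(u,w)\le\lambda(a,w)$, then $w\in Y_u$, and hence $\lambda(u,y_u)\le\lambda(a,y_u)\le\lambda(a,w)$. These three edges were selected, because $y_u,w\in W$. If $\lambda(u,b)\le\lambda(u,w)$, then $u\in V_w$, and hence $\lambda(u,b)\le\lambda(v_w,b)\le\lambda(v_w,w)$. These three edges were selected, because $u,v_w\in U$.
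\end{proof}

Of any two pairs $(a,b)$ and $(u,w)$, at least one dominates the other. Otherwise we would have both $\lambda(a,w)<\lambda(u,w)<\lambda(u,b)$ and $\lambda(u,b)<\lambda(a,b)<\lambda(a,w)$. Moreover, each pair dominates itself. As in the classical argument for dominating sets in tournaments, every non-empty set of pairs therefore has a member $(a,b)$ that dominates at least half of the set. Adding $\Stars(a,b,S,T)$ thus halves the number of uncovered pairs. For $|S|=|T|=n$, all pairs are covered after $O(\log n)$ steps of at most $4n$ edges each.

\subsection{Our temporal \texorpdfstring{\boldmath $3$}{3}-spanner of linear size}
\label{sec:linear}

The warm-up loses a logarithmic factor because every vertex pays in every step. To avoid this, we work in \emph{rounds}. Each round covers \emph{all} the pairs of a constant fraction of the vertices, which can then be deleted. We now describe one round on a biclique $B=(S,T,\lambda)$. Put $s=|S|$ and $t=|T|$. By passing to the reverse if needed, we assume $s\ge t\ge1$.

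\paragraph{Hubs.}
For two sources $u$ and $x$, possibly equal, define
\[
\tau(u,x)=\min\{\lambda(x,y)\mid y\in T,\ \lambda(u,y)\le\lambda(x,y)\},
\qquad
M(u,x)=\{w\in T\mid\lambda(x,w)<\tau(u,x)\},
\]
where $\min\emptyset=+\infty$. Thus $\tau(u,x)$ is the earliest time at which $u$ can reach $x$ in two hops, and $M(u,x)$ is the set of targets that $u$ \emph{misses} when it uses $x$ as a hub. For fixed $x$, the sets $M(u,x)$ are obtained by applying thresholds to the same function $\lambda(x,\cdot)$. Hence they are \emph{nested}: of any two, one contains the other.

For $U\subseteq S$, let $\Hub(x,U)$ consist of the star $\{x\}\times T$ and, for each $u\in U$ with $\tau(u,x)<+\infty$, one edge $(u,y)$ such that $y$ attains the minimum defining $\tau(u,x)$.

\begin{lemma}\label{lem:hub}
The set $\Hub(x,U)$ has at most $t+|U|$ edges and covers every pair $(u,w)\in U\times T$ with $w\notin M(u,x)$.
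\end{lemma}
\begin{proof}
The size bound is immediate. If $w\notin M(u,x)$, then $\tau(u,x)$ is finite, and the edge $(u,y)$ selected for $u$ satisfies $\lambda(u,y)\le\lambda(x,y)=\tau(u,x)\le\lambda(x,w)$.
\end{proof}

\paragraph{Clusters.}
The \emph{cluster} of a pair $(a,b)\in S\times T$ is the set of sources that fail as a hub for it:
\[
C_{a,b}=\{u\in S\mid b\in M(a,u)\}.
\]
Different clusters may overlap. The next lemma is the key property of clusters.

\begin{lemma}\label{lem:cluster}
If $u\in C_{a,b}$, then $(a,b)$ dominates $(u,w)$ for every $w\in T$. Consequently, $\Stars(a,b,U,W)$ covers $U\times W$ for all $U\subseteq C_{a,b}$ and $W\subseteq T$.
\end{lemma}
\begin{proof}
If $\lambda(u,w)\le\lambda(a,w)$, we are done. Otherwise $\lambda(a,w)<\lambda(u,w)$, so $w$ takes part in the minimum defining $\tau(a,u)$, and $\tau(a,u)\le\lambda(u,w)$. Since $b\in M(a,u)$, we get $\lambda(u,b)<\tau(a,u)\le\lambda(u,w)$. The second claim follows from Lemma~\ref{lem:stars}.
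\end{proof}

Hubs and clusters are linked by a double counting. For a source $x$, let
\begin{equation}\label{eq:double}
\mu(x)=\sum_{a\in S}|M(a,x)|=\bigl|\{(a,b)\in S\times T\mid x\in C_{a,b}\}\bigr|.
\end{equation}
So $\mu(x)$ is both the number of pairs missed by the hub $x$ and the number of clusters that contain $x$.

\paragraph{The construction.}
Choose a source $x$ that minimizes $\mu(x)$, and let $q=\mu(x)/(st)\in[0,1]$. If $q=0$, the round returns $U=S$ and $F=\Hub(x,S)$. From now on assume $q>0$.

The plan is as follows. On average, a source misses $qt$ targets when it uses $x$. By nesting, many sources miss only targets in one common set $W$ of size $O(qt)$. By the choice of $x$, each source lies in at least a $q$ fraction of the clusters, so $O(1/q)$ clusters contain a constant fraction of these sources. Connecting a cluster to $W$ costs two edges per source, plus $2|W|$ edges. The latter terms add up to $O(1/q)\cdot O(qt)=O(t)$, whatever the value of $q$.

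To make this precise, set
\[
\ell=\Bigl\lceil\frac{2}{3q}\Bigr\rceil,\qquad \gamma=q\ell,\qquad \kappa=2+4\gamma .
\]
Number the sources $u_1,\dots,u_s$ so that the values $p_j=|M(u_j,x)|$ are non-decreasing.

\begin{lemma}\label{lem:parameters}
The following hold:
\begin{enumerate}
\item[(a)] $\kappa\le10(1-e^{-\gamma})$;
\item[(b)] there is an index $j\in\{1,\dots,s\}$ such that $s+2\ell p_j\le\kappa j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Clearly $\gamma\ge2/3$. If $\ell=1$, then $\gamma=q\le1$. If $\ell\ge2$, then $\gamma\le2q(\ell-1)<4/3$. So $\gamma\in[2/3,4/3]$. The function $10(1-e^{-\gamma})-2-4\gamma$ is concave in $\gamma$, and it is positive at both ends of this interval because $e^{-2/3}<0.52$ and $e^{-4/3}<0.265$.

(b) Suppose that there is no such index. Then $2\ell p_j\ge\max\{0,\kappa j-s\}$ for every $j$. We have $\sum_jp_j=\mu(x)=qst$ and $t\le s$, and the function $\xi\mapsto\max\{0,\kappa\xi-s\}$ is non-decreasing. Therefore
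\[
2\gamma s^2\;\ge\;2\ell qst\;=\;\sum_{j=1}^s2\ell p_j\;\ge\;\int_0^s\max\{0,\kappa\xi-s\}\,d\xi\;=\;\frac{(\kappa-1)^2}{2\kappa}\,s^2 .
\]
This gives $4\gamma\kappa\ge(\kappa-1)^2$. But $(\kappa-1)^2=(1+4\gamma)^2=4\gamma\kappa+1$, a contradiction.
\end{proof}

Fix an index $j$ as in Lemma~\ref{lem:parameters}(b), and let $X=\{u_1,\dots,u_j\}$ and $W=M(u_j,x)$. By nesting,
\begin{equation}\label{eq:nested}
M(u,x)\subseteq W\qquad\text{for every }u\in X.
\end{equation}
The round builds a set $U$ of sources and a set $F$ of edges in three phases:
\begin{description}
\item[Clustering:] By~\eqref{eq:double} and the choice of $x$, each source $u$ lies in $C_{a,b}$ for $\mu(u)\ge qst$ of the $st$ pairs $(a,b)$. So Lemma~\ref{lem:greedy} applies to $X$ and the family of all clusters, with parameters $q$ and $\ell$. It gives $h\le\ell$ pairs $(a_i,b_i)$ and disjoint sets $U_i\subseteq X\cap C_{a_i,b_i}$. Let $U=U_1\cup\dots\cup U_h$.
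\item[Initialization:] Set $F=\Hub(x,U)$.
\item[Augmentation:] For $i=1,\dots,h$, add $\Stars(a_i,b_i,U_i,W)$ to $F$.
\end{description}
Algorithm~\ref{alg:round} summarizes the round.

\begin{algorithm}[t]\small
\caption{\small One round of the construction.}
\label{alg:round}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{A temporal biclique $(S,T,\lambda)$ with $s=|S|\ge t=|T|\ge1$.}
\Output{A set $U\subseteq S$ with $|U|\ge s/10$, and a set of at most $13|U|$ edges covering $U\times T$.}
\BlankLine
$x\gets$ a source minimizing $\mu(x)$; \ $q\gets\mu(x)/(st)$\;
\lIf{$q=0$}{\Return $S$ and $\Hub(x,S)$}
$\ell\gets\lceil2/(3q)\rceil$; \ $\kappa\gets2+4q\ell$\;
Sort the sources as $u_1,\dots,u_s$ by non-decreasing $|M(u_j,x)|$\;
Choose $j$ such that $s+2\ell\,|M(u_j,x)|\le\kappa j$\;
$X\gets\{u_1,\dots,u_j\}$; \ $W\gets M(u_j,x)$\;
Compute $(a_i,b_i)$ and $U_i\subseteq X\cap C_{a_i,b_i}$, for $i=1,\dots,h$, as in Lemma~\ref{lem:greedy}\;
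$U\gets U_1\cup\dots\cup U_h$\;
\Return $U$ and $\Hub(x,U)\cup\bigcup_{i=1}^h\Stars(a_i,b_i,U_i,W)$\;
\end{algorithm}

\begin{lemma}\label{lem:correct}
The set $F$ covers $U\times T$.
\end{lemma}
\begin{proof}
Let $(u,w)\in U\times T$. If $w\notin M(u,x)$, which is always the case when $q=0$, then $\Hub(x,U)$ covers the pair by Lemma~\ref{lem:hub}. Otherwise $w\in W$ by~\eqref{eq:nested}. Let $i$ be such that $u\in U_i$. Since $U_i\subseteq C_{a_i,b_i}$, the set $\Stars(a_i,b_i,U_i,W)$ covers the pair by Lemma~\ref{lem:cluster}.
\end{proof}

\begin{lemma}\label{lem:size}
We have $|U|\ge s/10$ and $|F|\le13|U|$. Moreover, Algorithm~\ref{alg:round} runs in $O(s^2t)$ time.
\end{lemma}
\begin{proof}
If $q=0$, then $|U|=s$ and $|F|\le t+s\le2|U|$. If $q>0$, then Lemmas~\ref{lem:greedy} and~\ref{lem:parameters} give
\[
10|U|\;\ge\;10(1-e^{-\gamma})j\;\ge\;\kappa j\;\ge\;s+2\ell|W| .
\]
In particular $|U|\ge s/10$. By Lemmas~\ref{lem:stars} and~\ref{lem:hub}, and since $t\le s$ and $h\le\ell$,
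\[
|F|\;\le\;t+|U|+\sum_{i=1}^h\bigl(2|U_i|+2|W|\bigr)\;\le\;3|U|+s+2\ell|W|\;\le\;13|U| .
\]

As for the running time, $\tau(a,u)$ and $M(a,u)$ take $O(t)$ time for each of the $s^2$ pairs of sources. After that, membership in a cluster can be tested in constant time. The greedy procedure keeps, for each of the $st$ clusters, the number of its members in $X$ that are not yet assigned. It makes at most $s$ steps and assigns at most $s$ sources, and each step or assignment takes $O(st)$ time. Finally, $F$ is built in $O(st)$ time, because the sets $U_i$ are disjoint and non-empty.
\end{proof}

It remains to repeat the round until nothing is left.

\begin{theorem}\label{thm:main}
Every temporal clique on $n$ vertices has a temporal $3$-spanner of size at most $26n$, which can be computed deterministically in $O(n^3)$ time. More generally, every temporal biclique $(S,T,\lambda)$ has a set of at most $13(|S|+|T|)$ edges that covers $S\times T$.
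\end{theorem}
\begin{proof}
Consider a biclique first, and repeat the following while both sides are non-empty. Run Algorithm~\ref{alg:round} on the current biclique, or on its reverse if it has more targets than sources. Add the returned edges to the output, and delete the returned set $U$ of vertices. Every round uses the values $\tau$, $M$, and $\mu$ of the biclique on which it is run.

Each round deletes at least one vertex, so eventually one side is empty. Given $(u,w)\in S\times T$, consider the first round that deletes $u$ or $w$. Both vertices are present when this round starts, so its edges cover $(u,w)$ by Lemma~\ref{lem:correct}. By Lemma~\ref{lem:size}, each round adds at most $13$ edges per deleted vertex. The output therefore has at most $13(|S|+|T|)$ edges.

A round on $N$ vertices takes $O(N^3)$ time and deletes at least $N/20$ of them, so the running times form a geometric series with sum $O((|S|+|T|)^3)$. The statement for cliques follows from Lemma~\ref{lem:reduction}.
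\end{proof}

\subsection{A faster construction}

Algorithm~\ref{alg:round} compares all pairs of sources. We now replace it with a randomized round that compares only two sources, $x$ and $a$, with the others. All its clusters share the same source $a$, and for this reason we use medians instead of averages.

Assume again that $s\ge t\ge1$. For a source $x$, let $\med(x)$ be the $\lceil s/2\rceil$-th smallest of the $s$ numbers $|M(u,x)|$, $u\in S$. At least $s/2$ of these numbers are at most $\med(x)$, and at least $s/2$ of them are at least $\med(x)$. A \emph{trial} proceeds as follows, where all random choices are uniform and independent.
\begin{enumerate}
\item Pick $x\in S$. Let $p=\med(x)$, $X=\{u\in S\mid|M(u,x)|\le p\}$, and $W=\bigcup_{u\in X}M(u,x)$.
\item If $p=0$, return $U=X$ and $F=\Hub(x,U)$.
\item Otherwise let $\ell=\lceil t/p\rceil$, and pick $a\in S$ and $b_1,\dots,b_\ell\in T$. Let $U_i$ be the set of sources $u\in X$ for which $i$ is the least index with $u\in C_{a,b_i}$. Return $U=\bigcup_iU_i$ and $F=\Hub(x,U)\cup\bigcup_i\Stars(a,b_i,U_i,W)$.
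\end{enumerate}
The trial \emph{succeeds} if $|U|\ge s/128$.

\begin{lemma}\label{lem:trial}
A trial takes $O(st)$ time and returns a set $F$ of at most $3|U|+5t$ edges that covers $U\times T$. It succeeds with probability at least $1/128$.
\end{lemma}
\begin{proof}
Property~\eqref{eq:nested} holds by the definition of $W$, so the proof of Lemma~\ref{lem:correct} shows that $F$ covers $U\times T$. If $p=0$, then $|F|\le t+|U|$. If $p>0$, then $|W|\le p$ by nesting, and $\ell p\le t+p\le2t$. Hence $|F|\le t+3|U|+2\ell p\le3|U|+5t$.

The values $\tau(u,x)$ and $\tau(a,u)$ and the sets $M(u,x)$, for all $u\in S$, take $O(st)$ time in total. The median takes $O(s)$ time, there are at most $s\ell\le st$ membership tests, and $F$ is built in $O(st)$ time.

Sort the sources by non-decreasing $\med$. With probability at least $1/4$, the source $x$ is among the first $\lceil s/4\rceil$. Fix such an $x$. Fewer than $s/4$ sources $u$ have $\med(u)<p$, and $|X|\ge s/2$. So at least $s/4$ sources $u\in X$ have $\med(u)\ge p$. We claim that each of them belongs to $U$ with probability at least $1/4$. This is clear if $p=0$. If $p>0$, then $|M(a,u)|\ge\med(u)\ge p$ with probability at least $1/2$ over $a$. In that case, some $b_i$ lies in $M(a,u)$ with probability at least $1-(1-p/t)^\ell\ge1-1/e>1/2$, which proves the claim.

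It follows that $\mathbb{E}|U|\ge\frac14\cdot\frac s4\cdot\frac14=\frac{s}{64}$. On the other hand, $\mathbb{E}|U|\le s\cdot\Pr[\text{success}]+\frac{s}{128}$, and the bound on the probability follows.
\end{proof}

\begin{theorem}\label{thm:fast}
There is a randomized algorithm that, given a temporal clique on $n$ vertices, always returns a temporal $3$-spanner of size $O(n)$ and runs in $O(n^2)$ expected time.
\end{theorem}
\begin{proof}
Proceed as in the proof of Theorem~\ref{thm:main}, but in each round repeat trials until one succeeds, and keep only that one. By Lemma~\ref{lem:trial}, the round takes $O(st)$ expected time and adds at most $3|U|+5s\le643|U|$ edges. Each round multiplies the product $st$ by at most $127/128$, so the total expected time is $O(n^2)$.
\end{proof}

\section{Spanners for temporal cliques of bounded lifetime}
\label{sec:lifetime}

After Theorem~\ref{thm:main}, the lifetime can affect the order of magnitude of the size only for stretch below $3$. In this section $G=(V,E)$ is a temporal clique with labels in $\{1,2\}$. The algorithm of~\cite{BDGLR22} for this case maintains a set of sources and a set of targets, and shrinks one of them with each of $O(\log n)$ stars. We keep this scheme, and use the balancing idea of Section~\ref{sec:linear} to remove the logarithmic factor.

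To avoid special cases, add to each vertex a loop with an arbitrary label in $\{1,2\}$. We say that an edge set $F$ \emph{$2$-covers} a pair $(u,w)$ if there is a vertex $v$ such that $(u,v),(v,w)\in F$ and $\lambda(u,v)\le\lambda(v,w)$. If $u\ne w$, this implies that $F$ without its loops contains a temporal path from $u$ to $w$ with at most two edges.

\begin{lemma}\label{lem:two}
Let $S,T\subseteq V$ be two sets, not necessarily disjoint, with $|S|\ge|T|\ge1$. One can find in polynomial time a non-empty set $U\subseteq S$ and a set $F$ of at most $6|U|$ edges that $2$-covers every pair in $U\times T$.
\end{lemma}
\begin{proof}
Let $t=|T|$, and for $u\in S$ let $N(u)=\{y\in T\mid\lambda(u,y)=1\}$. Choose $x\in S$ minimizing $|N(x)|$, and put $W=N(x)$ and $p=|W|$. If $p=0$, all edges from $x$ to $T$ have label $2$, and we can take $U=S$ and $F=(S\times\{x\})\cup(\{x\}\times T)$.

Suppose that $p>0$, and for $y\in T$ let $D_y=\{u\in S\mid y\in N(u)\}$. By the choice of $x$, each $u\in S$ lies in at least $p$ of these $t$ sets. Apply Lemma~\ref{lem:greedy} to $S$ with $q=p/t$ and $\ell=\lceil t/p\rceil$. We obtain $h\le\ell$ vertices $y_i$ and disjoint sets $U_i\subseteq D_{y_i}$, whose union $U$ satisfies $|U|\ge(1-1/e)|S|\ge t/2$. Let
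\[
F=(U\times\{x\})\;\cup\;\bigl(\{x\}\times(T\setminus W)\bigr)\;\cup\;\bigcup_{i=1}^h\bigl((U_i\times\{y_i\})\cup(\{y_i\}\times W)\bigr).
\]
Consider $u\in U_i$ and $w\in T$. If $w\notin W$, then $\lambda(x,w)=2$ and the pair is $2$-covered through $x$. If $w\in W$, the pair is $2$-covered through $y_i$, because $\lambda(u,y_i)=1$. Finally, $(\ell-1)p\le t$ gives
\[
|F|\le2|U|+(t-p)+\ell p\le2|U|+2t\le6|U|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:two}
Every temporal clique on $n$ vertices with lifetime at most $2$ has a temporal $2$-spanner of size at most $12n$, which can be computed in polynomial time.
\end{theorem}
\begin{proof}
Start with $S=T=V$ and repeat the following while both sets are non-empty. If $|S|\ge|T|$, apply Lemma~\ref{lem:two} and remove $U$ from $S$. Otherwise, apply the lemma with $S$ and $T$ exchanged and with the labels $3-\lambda$. This gives a set $U\subseteq T$ and at most $6|U|$ edges that $2$-cover $S\times U$ under the original labels, and we remove $U$ from $T$.

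Every pair $(u,w)$ is $2$-covered in the first step that removes $u$ from $S$ or $w$ from $T$. The sizes of the removed sets add up to at most $2n$, so at most $12n$ edges are selected. Discarding the loops gives the spanner.
\end{proof}

The lower bound of Bil\`o et al.~\cite{BDGLR22} states that there are temporal cliques on $n$ vertices with lifetime $3$ all of whose temporal $2$-spanners have $\Omega(n^2)$ edges. Together with our theorems, it gives a complete classification.

\begin{corollary}\label{cor:all}
Let $\alpha\ge1$ and $L\ge1$, both possibly depending on $n$. Among temporal cliques with $n$ vertices and lifetime at most $L$, the worst-case size of a smallest temporal $\alpha$-spanner is $\Theta(n^2)$ if $\alpha<2$, or if $\alpha<3$ and $L\ge3$. In all other cases it is $\Theta(n)$.
\end{corollary}
\begin{proof}
Distinct vertices of a clique are at distance $1$, so only $\lfloor\alpha\rfloor$ matters. If $\alpha<2$, no edge can be omitted. If $2\le\alpha<3$ and $L\ge3$, the lower bound above applies. In the remaining cases, Theorems~\ref{thm:main} and~\ref{thm:two} give $O(n)$ edges, and $n-1$ edges are needed because a spanner is connected.
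\end{proof}

\section{Conclusions}

We proved that every temporal clique has a temporal $3$-spanner of linear size, which answers the questions of~\cite{BDGLR22} and~\cite{BBBDZ26}. Asymptotically, there is no gradual trade-off between size and stretch in temporal cliques: the worst-case size is quadratic below stretch $3$ and linear from stretch $3$ on. With only two labels, the same jump occurs at stretch $2$.

The best leading constant remains unknown, and we have no reason to think that $26$ is close to it. In particular, it would be interesting to know whether stretch $3$ forces a larger constant than reachability alone, for which $7n$ edges suffice~\cite{Bal26}. We also leave open whether a temporal $3$-spanner of linear size can be computed deterministically in $O(n^2)$ time.

\end{document}
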